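\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mg}{\mathfrak g}\newcommand{\mh}{\mathfrak h}
\newcommand{\mb}{\mathfrak b}\newcommand{\mn}{\mathfrak n}
\newcommand{\mc}{\mathfrak c}\newcommand{\ma}{\mathfrak a}
\newcommand{\mt}{\mathfrak t}\newcommand{\ml}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}\newcommand{\fq}{\mathfrak q}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}\newcommand{\D}{\Delta}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\Hom}{Hom}
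\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{center}
{\Large\bf Automorphisms of Kac-Moody algebras,\\[3pt]
their parabolic subalgebras and nilradicals,\\[6pt]
without symmetrizability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the split Cartan subalgebras of a Kac-Moody algebra over a field
of characteristic $0$ are conjugate, whether or not the generalized Cartan
matrix is symmetrizable. In infinite type we then find the automorphism groups
of the algebra, of all its standard parabolic subalgebras, and of the
nilradicals of those of finite type. This removes the symmetrizability
hypothesis from theorems of Peterson and Kac and of Morita and Zhao. We also
show that Moody's conjecture on derivations, proved by Morita and Zhao, extends
to the nilradical of a proper parabolic subalgebra exactly when that subalgebra
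is of finite type.

\vspace{3mm}
\noindent\emph{Keywords}: Kac-Moody algebra, conjugacy theorem, parabolic
subalgebra, nilradical, automorphism, derivation

\noindent\emph{Mathematics Subject Classification} 2020: 17B67, 17B40, 20G44.
\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic $0$, and let $A=(a_{ij})_{i,j\in I}$ be an
indecomposable {\it generalized Cartan matrix} (GCM) with $I$ finite. At no
point is $A$ required to be symmetrizable. Choose a realization
$(\mh,\Pi,\Pi^\vee)$ with $\al_j(\al_i^\vee)=a_{ij}$. The Chevalley-Serre
relations on $\mh$ and $e_i,f_i$ $(i\in I)$ define a Lie algebra $L(A)$, and the
{\it Kac-Moody algebra} $\mg=\mg(A)$ is its quotient by the largest ideal that
meets $\mh$ in $0$. We write $\mg=\mn^-\oplus\mh\oplus\mn^+$ and
$\mb^\pm=\mh\oplus\mn^\pm$. The center is $\mc=\bigcap_i\ker\al_i$, the
Chevalley involution is $\omega$, the root system is $\D=\D_+\cup\D_-$, the root
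lattice is $Q$, and the Weyl group is $W$. {\it Infinite type} means affine or
indefinite type.

For $J\subset I$, let $\D_J$ be the set of roots supported on $J$, and put
$$\ml_J=\mh\oplus\bigoplus_{\al\in\D_J}\mg_\al,\qquad
\fu_J=\bigoplus_{\al\in\D_+\setminus\D_J}\mg_\al,\qquad
\fp_J=\ml_J\oplus\fu_J .$$
We call $\fu_J$ the {\it nilradical} of the {\it parabolic subalgebra} $\fp_J$,
and we set $\bar\fp_J=\fp_J/\mc$ and $\fp_J^-=\omega(\fp_J)$. Thus
$\fp_\emptyset=\mb^+$, $\fu_\emptyset=\mn^+$ and $\fp_I=\mg$. The set $J$ is of
{\it finite type} if $\D_J$ is finite. The permutations of $I$ that preserve $A$
form the group $\Aut(A)$, and $\Aut(A,J)$ is the stabilizer of $J$ in it.

A subalgebra $\mt$ of a Lie algebra $\fq$ is {\it split toral in} $\fq$ if
$\ad x$ is diagonalizable on $\fq$ for every $x\in\mt$. Such a subalgebra is
abelian, and a maximal one is a {\it split Cartan subalgebra}. A subalgebra
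$\ma\subset\mg$ is {\it locally finite} if $\mg$ is a union of finite dimensional
$\ad\ma$-stable subspaces. In that case $\dim\ma<\infty$, because $\mg$ is
finitely generated and $\dim\mc<\infty$.

Morita and Zhao \cite{MZ} computed $\Der(\mn^+)$ for every GCM. In particular
they proved Moody's conjecture that $\Der(\mn^+)=\ad(\mb^+)|_{\mn^+}$ in
indefinite type. They also computed $\Aut(\mb^+)$ and $\Aut(\mn^+)$, but only for
symmetrizable $A$. The restriction comes from the invariant form and from the
theorem of Peterson and Kac \cite{PK} that, for symmetrizable $A$, split Cartan
subalgebras are conjugate. The same hypothesis appears in the description of
$\Aut(\mg)$ and of the locally finite subalgebras
(cf.~\cite{PK},\cite{KP}; see also \cite{MP},\cite[Chapter X]{Ku}). There is a
cohomological proof of conjugacy in affine type \cite{CEGP}, and there are
analogues for extended affine Lie algebras \cite{CNPY} and for affine
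superalgebras \cite{BS}. Conjugacy and isomorphism theorems for Kac-Moody
{\it groups} are available through buildings (cf.~\cite{Re},\cite{CM}), but they
do not tell us that a diagonalizable element of $\mg$ comes from the group.
Recently Chen, Su and Yang \cite{CSY} have shown that $L(A)=\mg(A)$ for every
GCM; we do not use their theorem. To our knowledge, the following question has
remained open:
\begin{quote}
{\it Do the conjugacy theorem and the formulas for $\Aut(\mg)$, $\Aut(\mb^+)$ and
$\Aut(\mn^+)$ hold when $A$ is not symmetrizable?}
\end{quote}
We answer it affirmatively.

Some more notation is needed. Let $\mg_{(k)}$ be the part of $\mg$ of height $k$,
with $\mg_{(0)}=\mh$, and put $\mg_{\ge k}=\bigoplus_{j\ge k}\mg_{(j)}$ and
$\mg_{\le k}=\bigoplus_{j\le k}\mg_{(j)}$. The {\it adjoint group}
$G\subset\Aut(\mg)$ is generated by the torus $T=\Hom(Q,F^\times)$ and the groups
$U_\al=\exp(\ad\mg_\al)$, $\al$ real. Let $U_\pm$ be generated by the $U_\al$
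with $\al\in\D_\pm$, and let $P_J$ be generated by $T$ and the $U_\al$ with
$\al\in\D_+\cup\D_J$. Then $B=P_\emptyset=TU_+$ and $P_I=G$. Let $N$ be generated
by $T$ and the usual lifts of the simple reflections $s_i$, so that
$N/T\simeq W$. The facts below hold for every GCM; see
\cite[Chapters 1, 3, 5]{Kac} for (K1)--(K3) and \cite{MP},\cite{Ti},\cite{Re} for
(K4).

\begin{itemize}
\item[(K1)] An element of $\mn^+$ commuting with all $f_i$ is zero, and so is an
element of $\mn^-$ commuting with all $e_i$. An ideal of $\mg$ not contained in
$\mc$ contains $[\mg,\mg]$.
\item[(K2)] If $\al$ is real, then $\dim\mg_\al=1$, $k\al\notin\D$ for $k\ge2$,
and $\mg_\al$ acts locally nilpotently on integrable modules. The set
$\D_+\cap w\D_-$ consists of $\ell(w)$ real roots, and $W$ permutes the positive
imaginary roots. In infinite type some imaginary root has support $I$.
\item[(K3)] If $\Pi'\subset\D$ is linearly independent and every root is, up to
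sign, a sum of elements of $\Pi'$, then $\Pi'=\pm w\Pi$ for some $w\in W$
\cite[Proposition 5.9]{Kac}.
\item[(K4)] $(B,N)$ is a Tits system in $G$ with standard parabolic subgroups
$P_J$, and $G=U_+NU_+=U_+NU_-$.
\item[(K5)] If a finite dimensional Lie algebra has a basis whose members act
locally finitely on a module, then the whole algebra acts locally finitely. This
is immediate from the PBW theorem.
\end{itemize}

In Sections 2 and 3 we prove the conjugacy theorem (Theorem \ref{conj}). The plan
is that of \cite{PK}: pass from $\mg$ to a highest weight module, find an
eigenvector in the orbit of the highest weight line, and apply the Birkhoff
decomposition. The first two steps need new proofs. Peterson and Kac describe the
orbit by quadratic equations that come from the Casimir operator. We use
equations of all degrees and solve them by elimination (Theorem \ref{cone}). The
passage to the module is made with a stable subspace of $\mn^+$ of finite
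codimension (Lemma \ref{transfer}).

In Section 4 we obtain, for $A$ of infinite type,
$$\Aut(\fp_J)=\Gamma_J\ltimes P_J\quad(J\ne I),\qquad
\Aut(\mg)=(\langle\omega\rangle\times\Gamma_I)\ltimes G,$$
where $\Gamma_J$ is an explicit extension of $\Aut(A,J)$ that reduces to
$\Aut(A,J)$ when $A$ is nonsingular. We also show that $\mg(A)$ determines $A$
(Theorem \ref{autp}). In Section 5 we prove, for $A$ of indefinite type and
$J\neq I$, that $\Der(\fu_J)=\ad(\fp_J)|_{\fu_J}$ if and only if $J$ is of finite
type (Theorem \ref{der}). In Section 6 we deduce
$$\Aut(\fu_J)=\Aut(A,J)\ltimes P_J$$
for $A$ of infinite type and $J$ of finite type (Theorem \ref{autu}). For
$J=\emptyset$ and symmetrizable $A$ of infinite type, the formulas for
$\Aut(\fp_J)$ and $\Aut(\fu_J)$ are Theorems 2.1 and 4.1 of \cite{MZ}. Section 7
describes all locally finite subalgebras of $\mg$ (Theorem \ref{locfin}).

\section{The orbit of a highest weight vector}

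In this section $A$ is of any type. Fix $\la\in\mh^*$ with $\la(\al_i^\vee)=1$
for all $i$. Let $V$ be the irreducible $\mg$-module with highest weight $\la$,
and let $v$ be a highest weight vector. This module is integrable. For $\xi\in V$
we denote by $\xi_\nu$ the component of weight $\nu$, and we call $\nu$ a
{\it weight of} $\xi$ if $\xi_\nu\ne0$.

Let $\widetilde G\subset\GL(V)$ be generated by the operators $\exp x$, where $x$
is a real root vector. For each $\tilde g\in\widetilde G$ there is $g\in G$ such
that $\tilde g\,y\,\tilde g^{-1}=g(y)$ on $V$ for all $y\in\mg$. Every $w\in W$
has a lift in $\widetilde G$ that carries $V_\nu$ to $V_{w\nu}$ and conjugates
$\mg_\al$ to $\mg_{w\al}$ (cf.~\cite[Lemma 3.8]{Kac}).

\begin{lem}\label{inj}
The map $\mn^-\to V$, $y\mapsto yv$, is injective. Hence $\mb^+$ is the
stabilizer in $\mg$ of the line $Fv$.
\end{lem}

\begin{proof}
The kernel is $Q$-graded. Suppose that it contains a root vector $y\ne0$, and
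take one of greatest height. Since $e_if_iv=v$, the vector $y$ is not a multiple
of any $f_i$. So $[e_i,y]\in\mn^-$, and $[e_i,y]v=0$. The choice of $y$ forces
$[e_i,y]=0$ for all $i$, against (K1).
\end{proof}

For $n\ge1$ put $V^{[n]}=U(\mg)v^{\otimes n}=U(\mn^-)v^{\otimes n}\subset
V^{\otimes n}$, and define
$$\cC=\{\xi\in V\mid \xi^{\otimes n}\in V^{[n]}\ \text{ for all } n\ge1\}.$$
This set contains $v$ and is stable under $\widetilde G$ and under scalars.

\begin{lem}\label{lead}
Let $\mt\subset\mg$ be an abelian subalgebra acting diagonalizably on $V$, and
give $\mt^*$ a total order compatible with addition. If $0\neq\xi\in\cC$, then
the components of $\xi$ of greatest and of least $\mt$-weight lie in $\cC$.
\end{lem}

\begin{proof}
If $\eta$ is the component of $\xi$ of greatest (least) weight, then
$\eta^{\otimes n}$ is the component of $\xi^{\otimes n}$ of greatest (least)
weight. The submodule $V^{[n]}$ contains the $\mt$-weight components of its
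elements.
\end{proof}

Such orders exist, since $\mt^*$ is a vector space over $\mathbb Q$. On $\mh^*$
we fix one, written $\succ$, with $\al_i\succ0$ for all $i$.

\begin{lem}\label{tangent}
Let $\xi\in\cC$ with $\xi_\la=v$ and $\xi\ne v$. Among the $\be\neq0$ with
$\xi_{\la-\be}\ne0$, choose one of least height. Then
$\xi_{\la-\be}\in\mg_{-\be}v$.
\end{lem}

\begin{proof}
Let $n=\hgt\be$. By the choice of $\be$, the component of $\xi^{\otimes n}$ of
weight $n\la-\be$ is
\begin{equation}\label{prim}
\sum_{k=1}^n v^{\otimes(k-1)}\otimes\xi_{\la-\be}\otimes v^{\otimes(n-k)}.
\end{equation}
It equals $a\,v^{\otimes n}$ for some nonzero $a\in U(\mn^-)$ of weight $-\be$.
Let $d$ be the degree of $a$ in the PBW filtration, so $1\le d\le n$. Let
$\pi:V\to V$ kill $v$ and fix the other weight spaces pointwise, and put
$\pi_d=\pi^{\otimes d}\otimes(1-\pi)^{\otimes(n-d)}$. For
$y_1,\dots,y_r\in\mn^-$ we have $\pi_d(y_1\cdots y_r\,v^{\otimes n})=0$ if $r<d$,
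and
$$\pi_d(y_1\cdots y_d\,v^{\otimes n})=\sum_{\sigma\in S_d}
y_{\sigma(1)}v\otimes\cdots\otimes y_{\sigma(d)}v\otimes v^{\otimes(n-d)}.$$
The symbol of $a$ in $S^d(\mn^-)$ is nonzero, so Lemma \ref{inj} gives
$\pi_d(a\,v^{\otimes n})\ne0$. But $\pi_d$ kills \eqref{prim} if $d\ge2$. Hence
$d=1$ and $a\in\mg_{-\be}$. Applying $\pi_1$ we get $\xi_{\la-\be}=av$.
\end{proof}

\begin{lem}\label{elim}
Let $\mu=w\la$, and let $S\subset Q\setminus\{0\}$ be closed under addition.
Assume that $S\cap w\D_-$ is a finite set of real roots. If $\xi\in\cC$,
$\xi_\mu\ne0$, and the other weights of $\xi$ lie in $\mu+S$, then
$$\xi=\exp(y_1)\cdots\exp(y_r)\,\xi_\mu$$
for some $r\ge 0$ and root vectors $y_k$ belonging to distinct roots in
$S\cap w\D_-$.
\end{lem}

\begin{proof}
Call $\hgt(\la-w^{-1}\nu)$ the level of a weight $\nu$ of $V$. Only $\mu$ has
level $0$, and root vectors for $w\D_-$ raise the level. If $\xi\ne\xi_\mu$, let
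$\nu$ be a weight of $\xi$ of least positive level. Lemma \ref{tangent},
transported by a lift of $w$, gives $\xi_\nu=y\xi_\mu$ with $y\in\mg_{\nu-\mu}$
and $\nu-\mu\in S\cap w\D_-$. This root is real, so $\exp(-y)\xi$ lies in $\cC$,
and it again satisfies the hypotheses. Its component of weight $\nu$ is zero. All
its other components of level at most that of $\nu$ agree with those of $\xi$.
When we repeat this step, a weight that has been removed therefore never returns.
So the roots $\nu-\mu$ are distinct, and the process reaches $\xi_\mu$ after
finitely many steps.
\end{proof}

These lemmas give the result of this section.

\begin{thm}\label{cone}
For every indecomposable GCM we have $\cC=F\cdot\widetilde Gv$.
\end{thm}

\begin{proof}
We first treat weight vectors.

\smallskip\noindent{\bf Claim.} {\it If $0\ne\xi\in\cC\cap V_\nu$, then
$\nu\in W\la$.}

\smallskip
We use induction on $\hgt(\la-\nu)$. Let $\nu\ne\la$. As $V$ is irreducible,
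$e_i\xi\ne0$ for some $i$. Let $k\ge1$ be maximal with $e_i^k\xi\ne0$. The vector
$\xi'=\exp(e_i)\xi\in\cC$ has least weight $\nu$ and greatest weight
$\mu=\nu+k\al_i$. By Lemma \ref{lead} and induction, $\mu\in W\la$. Lemma
\ref{elim} with $S=\{-\al_i,-2\al_i,\dots\}$ gives $\xi'=\exp(cf_i)\xi'_\mu$, and
$c\ne0$ because $\nu\ne\mu$. Since $e_i\xi'_\mu=0$, the least weight of
$\exp(cf_i)\xi'_\mu$ is $s_i\mu$. Thus $\nu=s_i\mu\in W\la$, which proves the
claim.

Now let $0\ne\xi\in\cC$ be arbitrary, with least weight $\mu$. By Lemma
\ref{lead} and the claim, $\mu=w\la$ for some $w$. Take
$S=\{\be\in Q\mid\be\succ0\}$. Then $S\cap w\D_-=\D_+\cap w\D_-$ is a finite set
of real roots, so $\xi\in\widetilde G\xi_\mu$ by Lemma \ref{elim}. Finally, a
lift of $w$ maps $Fv$ onto $V_\mu$. The inclusion
$F\cdot\widetilde Gv\subset\cC$ was noted above.
\end{proof}

\section{Split Cartan subalgebras of $\mg$}

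We keep the notation of Section 2. The first task is to show that a locally
finite subalgebra of $\mg$ moves $v$ inside a finite dimensional space.

\begin{lem}\label{cent}
If $A$ is of infinite type, then for every $m$ the centralizer of $\mg_{\ge m}$
in $\mg$ is $\mc$, and so is that of $\mg_{\le m}$.
\end{lem}

\begin{proof}
Let $Z$ be the union of the centralizers of all the $\mg_{\ge m}$. If $y$
centralizes $\mg_{\ge m}$ and $z\in\mg_{\ge-k}$ with $k\ge0$, then $[z,y]$
centralizes $\mg_{\ge m+k}$. So $Z$ is an ideal. If $Z\ne\mc$, then $Z$ contains
every $f_i$ by (K1). For large $m$ all the $f_i$ then commute with $\mg_{\ge m}$,
and (K1) gives $\mg_{\ge m}=0$. This is false in infinite type. The second
assertion follows by applying $\omega$.
\end{proof}

\begin{lem}\label{coinv}
Let $M$ be a finitely generated $\mn^+$-module on which each $e_i$ is locally
nilpotent. Then $\dim M/\mg_{\ge m}M<\infty$ for every $m\ge1$.
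\end{lem}

\begin{proof}
The finite dimensional Lie algebra $\mn^+/\mg_{\ge m}$ acts on $M/\mg_{\ge m}M$.
Consider the span of those of its elements that act locally nilpotently. This
span contains the $e_i$. It is stable under $\exp(c\ad e_i)$ for all $c\in F$,
hence under $\ad e_i$. So it is the whole algebra, and (K5) applies.
\end{proof}

\begin{lem}\label{transfer}
If $\ma\subset\mg$ is locally finite, then $\dim U(\ma)v<\infty$.
\end{lem}

\begin{proof}
In finite type $\dim V<\infty$, so let $A$ be of infinite type. Choose $k\ge0$
with $\ma\subset\mg_{\ge-k}$, and a finite dimensional $\ma$-stable subspace $E$
containing $\mg_{(j)}$ for $-k\le j<0$. Since
$[\ma,\mb^+]\subset\mg_{\ge-k}\subset\mb^++E$, the space
\begin{equation}\label{M}
M=\mb^++E
\end{equation}
is $\ma$-stable. Choose $q\ge0$ with $M\subset\mg_{\ge-q}$.

\smallskip\noindent{\bf Claim.} {\it There are an $\ma$-stable subspace $X$ and
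$m\ge1$ with $\mg_{\ge m}\subset X\subset\mc+\mn^+$.}

\smallskip
The space $Y=\bigoplus_{-q\le j\le0}\mg_{(j)}$ is finite dimensional. By Lemma
\ref{cent} there are finitely many root vectors $z_1,\dots,z_r$ of height less
than $-q$ whose common centralizer in $Y$ is $\mc$. Let $E'$ be a finite
dimensional $\ma$-stable subspace containing them, and put
$$X=\{y\in M\mid[y,E']\subset M\}.$$
The Jacobi identity shows that $X$ is $\ma$-stable. It contains $\mg_{\ge m}$ as
soon as $m\geq 1$ and $E'\subset\mg_{\ge-m}$. Suppose that $y\in X$ and
$y\notin\mc+\mn^+$. Let $y_j\in\mg_{(j)}$ be the lowest component of $y$ that is
not in $\mc$. Then $-q\le j\le0$, so $[y_j,z_s]\ne0$ for some $s$. This bracket is
the lowest component of $[y,z_s]$, and its height is less than $-q$. This
contradicts $[y,z_s]\in M$, and the claim follows.

The space $[X,X]$ is $\ma$-stable and lies in $\mn^+$. Apply Lemma \ref{coinv} to
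the $\mn^+$-module $\mg_{\ge m}$, which is generated by $\mg_{(m)}$. It shows
that the graded space $[\mg_{\ge m},\mg_{\ge m}]$ has finite codimension in
$\mn^+$. Hence $[X,X]\supset\mg_{\ge m'}$ for some $m'\geq 1$.

Let $V_0$ be the space of vectors in $V$ killed by $[X,X]$. It is $\ma$-stable and
contains $v$. The graded dual $V^\vee$ of $V$ is an irreducible integrable lowest
weight module, so it is a cyclic $\mn^+$-module. The pairing embeds $V_0$ in the
dual of $V^\vee/\mg_{\ge m'}V^\vee$, which is finite dimensional by Lemma
\ref{coinv}.
\end{proof}

\begin{lem}\label{small}
Let $\mt$ be split toral in $\mg$ and contained in $\mb^+\cap w\mb^-$. Then
$u(\mt)\subset\mh$ for some $u\in U_+$.
\end{lem}

\begin{proof}
List $\D_+\cap w\D_-$ as $\be_1,\dots,\be_r$ in order of nondecreasing height.
Put $\mn_k=\bigoplus_{j\ge k}\mg_{\be_j}$ and $\fs_k=\mh\oplus\mn_k$. Then
$\fs_k$ is a subalgebra, $\mn_{k+1}$ is an ideal of it, $\mt\subset\fs_1$ and
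$\fs_{r+1}=\mh$. It is enough to move a split toral $\mt\subset\fs_k$ into
$\fs_{k+1}$.

Let $\be=\be_k$ and $\mg_\be=Fe$. Write $x\in\mt$ as $x_0+\phi(x)e$ modulo
$\mn_{k+1}$, with $x_0\in\mh$. If $\be(x_0)=0$, then $\ad x$ is both nilpotent and
diagonalizable on $\fs_k/\mn_{k+1}$, and so $\phi(x)=0$. Hence there is $c\in F$
with $\phi(x)=c\,\be(x_0)$ for all $x\in\mt$. Then
$\exp(c\ad e)(\mt)\subset\fs_{k+1}$.
\end{proof}

We can now prove the conjugacy theorem.

\begin{thm}\label{conj}
Let $A$ be any indecomposable GCM, and let $\mt$ be split toral in $\mg$. Then
$g(\mt)\subset\mh$ for some $g\in G$, and one can take $g\in U_+$ if
$\mt\subset\mb^+$. In particular, all split Cartan subalgebras of $\mg$ are
conjugate under $G$.
\end{thm}

\begin{proof}
The finite dimensional case implies that every split toral subalgebra has
dimension at most $\dim\mh$. So we may assume $\dim\mt<\infty$. Then $\mg$ is a
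sum of $\mt$-weight spaces, and $\mt$ is locally finite.

\smallskip\noindent{\bf Claim 1.} {\it $\mt$ acts diagonalizably on $V$.}

\smallskip
By Lemma \ref{transfer}, $V_1=U(\mt)v$ is finite dimensional. Over an algebraic
closure $\bar F$, the space $V_1\otimes\bar F$ contains a common eigenvector of
$\mt$, say with eigenvalue $\chi:\mt\to\bar F$. This vector generates the
irreducible module $V\otimes\bar F$. Hence $\mt$ is diagonalizable on
$V\otimes\bar F$, with weights in $\chi+\Hom_F(\mt,F)$. Taking traces on $V_1$
gives $(\dim V_1)\chi\in\Hom_F(\mt,F)$. So all the weights take values in $F$.

\smallskip\noindent{\bf Claim 2.} {\it $\mt$ lies in a $G$-conjugate of $\mb^+$.}

\smallskip
By Claim 1 and Lemma \ref{lead}, some nonzero $\mt$-weight component of $v$ lies
in $\cC$. By Theorem \ref{cone} it spans a line $F\tilde gv$ with
$\tilde g\in\widetilde G$. If $g\in G$ corresponds to $\tilde g$, then
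$g^{-1}(\mt)$ stabilizes $Fv$. Lemma \ref{inj} gives $g^{-1}(\mt)\subset\mb^+$.

\smallskip
We may therefore assume $\mt\subset\mb^+$. As $\omega$ normalizes $G$, Claim 2 for
$\omega(\mt)$ gives $\mt\subset g(\mb^-)$ with $g\in G$. Write $g=unu'$ with
$u\in U_+$, $n\in N$ and $u'\in U_-$, and let $w$ be the image of $n$ in $W$. Then
$u^{-1}(\mt)\subset\mb^+\cap w\mb^-$, and Lemma \ref{small} finishes the proof.
\end{proof}

\section{Automorphisms of $\fp_J$}

In this section $A$ is of infinite type. An automorphism of $\mg$ that is trivial
on $\mb^+$ preserves each $Ff_i$ and fixes $[e_i,f_i]$, so it is the identity.
Thus we may regard $P_J$ as a subgroup of $\Aut(\fp_J)$.

Let $\Gamma_J$ be the group of all $\varphi\in\Aut(\fp_J)$ for which there is
$\sigma\in\Aut(A,J)$ with
$$\varphi(\mh)=\mh,\qquad\varphi(e_i)=e_{\sigma(i)}\ \ (i\in I),\qquad
\varphi(f_j)=f_{\sigma(j)}\ \ (j\in J).$$
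Every $\sigma\in\Aut(A,J)$ occurs, by the uniqueness of realizations. If
$\sigma=1$, then $\varphi$ fixes the root spaces pointwise and acts on $\mh$ as
$1+\eta$, where $\eta:\mh\to\mc$ is linear and $\eta(\al_j^\vee)=0$ for $j\in J$.
Conversely, each such $\eta$ with $1+\eta$ invertible defines an automorphism.
These automorphisms form a group $\Gamma_J^0$, and
$$1\longrightarrow\Gamma_J^0\longrightarrow\Gamma_J\longrightarrow\Aut(A,J)
\longrightarrow1$$
is exact. If $A$ is nonsingular, then $\Gamma_J^0=1$. In all cases $\Gamma_J^0$
acts trivially on $\bar\fp_J$, so $\Aut(A,J)$ acts on $\bar\fp_J$.

If $J$ is of finite type, then $(a_{ij})_{i,j\in J}$ is nonsingular, so $\mc$ has
a complement in $\mh$ containing all $\al_j^\vee$ $(j\in J)$. Together with the
root spaces of $\fp_J$, this complement spans a $P_J$-stable ideal, and we get a
direct product
\begin{equation}\label{split}
\fp_J\simeq\mc\times\bar\fp_J\qquad(J\text{ of finite type}).
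\end{equation}

\begin{lem}\label{toralp}
Every finite dimensional split toral subalgebra $\mt$ of $\fp_J$ is
$P_J$-conjugate to a subalgebra of $\mh$. If $J$ is of finite type, the same
holds for $\bar\fp_J$ and $\mh/\mc$.
\end{lem}

\begin{proof}
The algebra $\ml_J\simeq\fp_J/\fu_J$ is the direct product of a central
subalgebra contained in $\mh$ and the Kac-Moody algebras of the connected
components of $J$ (cf.~\cite[Chapter 1]{Kac}). The image of $\mt$ in each factor
is split toral. Applying Theorem \ref{conj} to each factor, we can conjugate $\mt$
by $P_J$ into $\mh+\fu_J\subset\mb^+$.

We show that $\mt$ is now split toral in $\mg$. Let $x\in\mt$. The operator
$\ad x$ is diagonalizable on $\mb^+$. It is also triangular on each finite
dimensional space $\mg_{\ge-k}/\mb^+$, with eigenvalues in $F$. So it is locally
finite on $\mg$, with eigenvalues in $F$. Its nilpotent part $D$ is a derivation
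of $\mg$ that vanishes on $\mb^+$. Given $y\in\mg$, choose $m\ge0$ with
$[y,\mg_{\ge m}]\subset\mb^+$. Then $[Dy,z]=D[y,z]-[y,Dz]=0$ for
$z\in\mg_{\ge m}$, and Lemma \ref{cent} gives $Dy\in\mc$. Hence $D$ kills
$[\mg,\mg]$. As $\mg=[\mg,\mg]+\mh$, we get $D=0$.

By Theorem \ref{conj}, an element of $U_+$ now moves $\mt$ into $\mh$. The second
assertion follows from the first and \eqref{split}.
\end{proof}

Let $A'$ be a second indecomposable GCM of infinite type, and let $J'\subset I'$.
Objects attached to $A'$ carry a prime. An {\it isomorphism}
$(A',J')\to(A,J)$ is a bijection $\sigma:I'\to I$ with $\sigma(J')=J$ and
$a_{\sigma(i)\sigma(j)}=a'_{ij}$.

\begin{lem}\label{iso}
Let $\varphi:\fp'_{J'}\to\fp_J$ be an isomorphism. There are $g\in P_J$,
$\epsilon\in\{0,1\}$ and an isomorphism $\sigma:(A',J')\to(A,J)$ such that
$g\,\omega^\epsilon\varphi$ maps
$$\mh'\ \text{onto}\ \mh,\qquad e_i'\ \text{to}\ e_{\sigma(i)}\ \ (i\in I'),
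\qquad f_j'\ \text{to}\ f_{\sigma(j)}\ \ (j\in J').$$
Here $\epsilon=0$ unless $J=I$. If $J$ and $J'$ are of finite type, the same holds
modulo the centers for an isomorphism $\bar\fp'_{J'}\to\bar\fp_J$.
\end{lem}

\begin{proof}
One argument covers both cases, since the roots are linear forms on $\mh/\mc$. By
Lemma \ref{toralp} we may assume $\varphi(\mh')\subset\mh$. Equality holds because
$\mh'$ is its own centralizer. So $\varphi$ induces a linear isomorphism $\psi$ of
the dual spaces, which maps $\D'_+\cup\D'_{J'}$ onto $\D_+\cup\D_J$. It then maps
$\D'$ onto $\D$, and $\psi(\Pi')=\pm w\Pi$ by (K3).

Suppose that the sign is negative. Then $\D_+\cup\D_J$ contains $w\D_-$, and hence
a negative imaginary root with support $I$. This forces $J=I$, and composing with
$\omega$ changes the sign.

So let $\psi(\Pi')=w\Pi$, which gives $w\D_+\subset\D_+\cup\D_J$. If $w\ne1$, there
is $j$ with $-\al_j\in w\D_+$. Then $j\in J$ and $\ell(s_jw)<\ell(w)$, and we
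compose $\varphi$ with a lift of $s_j$ in $P_J$. After finitely many such steps
$w=1$, so that $\psi(\al_i')=\al_{\sigma(i)}$ for a bijection $\sigma$.

For $i\ne j$, the number $-a_{ij}$ is the largest $k$ with $\al_j+k\al_i\in\D$.
Also $j\in J$ exactly when $-\al_j$ is a root of $\fp_J$. Hence $\sigma$ is an
isomorphism of pairs. Composing with an element of $T$, we arrange
$\varphi(e_i')=e_{\sigma(i)}$. For $j\in J'$, the relation
$[[e_j',f_j'],e_j']=2e_j'$ then gives $\varphi(f_j')=f_{\sigma(j)}$.
\end{proof}

The outcome of this section is the following.

\begin{thm}\label{autp}
Let $A$ be an indecomposable GCM of infinite type.

{\rm(i)} If $J\ne I$, then $\Aut(\fp_J)=\Gamma_J\ltimes P_J$. In particular,
$\Aut(\mb^+)=\Gamma_\emptyset\ltimes B$.

{\rm(ii)} $\Aut(\mg)=(\langle\omega\rangle\times\Gamma_I)\ltimes G$.

{\rm(iii)} If $J$ is of finite type, then
$\Aut(\bar\fp_J)=\Aut(A,J)\ltimes P_J$.

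{\rm(iv)} $\fp'_{J'}\simeq\fp_J$ if and only if $(A',J')\simeq(A,J)$. In
particular, $\mg(A')\simeq\mg(A)$ if and only if $A'$ is obtained from $A$ by
renumbering the indices.
\end{thm}

\begin{proof}
Lemma \ref{iso} proves (iv). It also shows that in (i)--(iii) the listed subgroups
generate the automorphism group. The group $\Gamma_J$ normalizes $T$ and permutes
the root groups in $P_J$, so it normalizes $P_J$. Likewise $\omega$ normalizes
$G$, and one checks on generators that $\omega$ commutes with $\Gamma_I$.

Let $g\in BwB$. Then
\begin{equation}\label{length}
\dim\,(g(\mb^+)+\mb^+)/\mb^+=|w\D_+\cap\D_-|=\ell(w).
\end{equation}
In particular $g(\mb^+)\ne\mb^-$, so $G\cap\omega\Gamma_I=\emptyset$. If
$g\in P_J\cap\Gamma_J$, then $g(\mb^+)=\mb^+$, and \eqref{length} gives $g\in B$.
So $g$ is trivial on $\mb^+/\mn^+$. As $g(\mh)=\mh$, it fixes $\mh$ pointwise.
Hence its permutation $\sigma$ is trivial, $g$ is trivial on $\mb^+$, and $g=1$.
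This proves (i) and (ii).

By \eqref{split}, $\Aut(\bar\fp_J)$ embeds in $\Aut(\fp_J)$. This embedding is the
identity on $P_J$ and takes $\Aut(A,J)$ into $\Gamma_J$. So the product in (iii)
is semidirect as well.
\end{proof}

\begin{rem}
From \eqref{split} we get
$\Gamma_\emptyset\simeq(\Aut(A)\times\GL(\mc))\ltimes\Hom(\mh/\mc,\mc)$. This is
the group called $\Gamma(\mb^+)$ in \cite{MZ}.
\end{rem}

\section{Derivations of $\fu_J$}

Here $A$ is of infinite type. If $J$ is of finite type, then $\fu_J$ contains some
$\mg_{\ge m}$. By Lemma \ref{cent} its centralizer is $\mc$, and so
$\ad(\fp_J)|_{\fu_J}\simeq\bar\fp_J$. Let $\Der(\fu_J,\mg)$ be the space of
derivations from $\fu_J$ to $\mg$. It is an $\ml_J$-module under
$(x\cdot d)(y)=[x,d(y)]-d([x,y])$, and $\Der(\fu_J)$ is a submodule.

\begin{lem}\label{reduce}
Let $J$ be of finite type.

{\rm(a)} $\Der(\fu_J,\mg)$ is a sum of finite dimensional simple $\ml_J$-modules
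on which $\mh$ is diagonalizable.

{\rm(b)} As an $\ml_J$-module, $\Der(\fu_J)$ is generated by restrictions of
derivations of $\mn^+$.
\end{lem}

\begin{proof}
By (K2) and (K5), the finite dimensional reductive algebra $\ml_J$ acts locally
finitely on $\mg$. So the $e_i$ with $i\notin J$ generate a finite dimensional
$\ml_J$-submodule $E\subset\fu_J$. Put $\mn_J=\ml_J\cap\mn^+$, so that
$\mn^+=\mn_J\ltimes\fu_J$. The sum of $\mn_J$ and the subalgebra generated by $E$
is a subalgebra containing every $e_i$. Hence $E$ generates $\fu_J$. Restriction
therefore embeds $\Der(\fu_J,\mg)$ in $E^*\otimes\mg$. The center of $\ml_J$ lies
in $\mh$, so (a) follows from Weyl's theorem.

By (a), $\Der(\fu_J)$ is generated by the derivations $d$ with $\mn_J\cdot d=0$.
Such a $d$, extended by zero on $\mn_J$, is a derivation of $\mn^+$.
\end{proof}

The next lemma is Moody's conjecture, and it is due to Morita and Zhao
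\cite[Theorem 3.4(iii)]{MZ}. We include a different and short proof. Its
$\mathfrak{sl}_2$ step is modelled on Demazure's proof of Bott's theorem
\cite{De}.

\begin{lem}\label{moody}
If $A$ is of indefinite type, then $\Der(\mn^+)=\ad(\mb^+)|_{\mn^+}$.
\end{lem}

\begin{proof}
By Lemma \ref{reduce}(a) it suffices to treat a derivation $d\ne0$ of some weight
$\mu\in Q$. If $\mu=0$, then $d$ rescales the $e_i$ and comes from $\mh$. Let
$\mu\ne0$, and choose $j$ with $d(e_j)\ne0$. Then $\mu+\al_j$ is a positive root
other than $\al_j$. In particular $\hgt\mu\ge0$, and
$$s_j(\mu+\al_j)=\mu-(\mu(\al_j^\vee)+1)\al_j$$
is a positive root. If $\mu(\al_i^\vee)\ge0$ for all $i$, it follows that the
coefficient vector $k\neq0$ of $\mu$ satisfies $k\ge0$ and $Ak\ge0$. This is
impossible in indefinite type \cite[Theorem 4.3]{Kac}. So there is $i$ with
$\mu(\al_i^\vee)<0$.

Put $\fu=\fu_{\{i\}}$, so that $\mn^+=Fe_i\oplus\fu$. On $\fu$ we have
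$e_i\cdot d=-\ad d(e_i)$. Thus the class of $d|_\fu$ in
$\Der(\fu,\mg)/\ad(\mg)|_\fu$ is killed by $e_i$, and $\al_i^\vee$ acts on it by a
negative integer. This quotient is a sum of finite dimensional
$\mathfrak{sl}_2$-modules by Lemma \ref{reduce}(a), so the class is zero. Hence
$d|_\fu=\ad y|_\fu$ with $y\in\mg_\mu$, and $y\in\mb^+$ because $\hgt\mu\ge0$.

The derivation $d'=d-\ad y$ of $\mn^+$ vanishes on $\fu$. For $z\in\fu$ we get
$[d'(e_i),z]=d'([e_i,z])=0$. So $d'(e_i)\in\mc\cap\mn^+=0$, and $d=\ad y$.
\end{proof}

\begin{thm}\label{der}
Let $A$ be an indecomposable GCM of indefinite type, and let $J\ne I$. Then
$\Der(\fu_J)=\ad(\fp_J)|_{\fu_J}$ if and only if $J$ is of finite type.
\end{thm}

\begin{proof}
Let $J$ be of finite type. By Lemmas \ref{reduce}(b) and \ref{moody}, the
$\ml_J$-submodule $\ad(\fp_J)|_{\fu_J}$ contains a generating set of
$\Der(\fu_J)$. So the two are equal.

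Otherwise $\D_J$ contains infinitely many positive real roots
$\gamma_1,\gamma_2,\dots$. Choose $0\ne y_k\in\mg_{-\gamma_k}$. For $z\in\fu_J$,
the elements $[y_k,z]\in\fu_J$ vanish for almost all $k$, since
$\hgt\gamma_k\to\infty$. So $d=\sum_k\ad y_k$ is a derivation of $\fu_J$.

The span of the roots of $\fu_J$ contains $\al_i$ for $i\notin J$ and is stable
under $s_j$ for $j\in J$. As $A$ is indecomposable, it contains $\Pi$. Hence the
coroot $\gamma_k^\vee$ acts nontrivially on the $\ml_J$-module $\fu_J$, and
therefore so does $y_k$. Thus $d$ has infinitely many nonzero homogeneous
components, and $d\notin\ad(\fp_J)|_{\fu_J}$.
\end{proof}

\section{Automorphisms of $\fu_J$}

We now combine Sections 4 and 5. The idea of letting $\Aut(\fu_J)$ act on
$\Der(\fu_J)$, and the argument in affine type, are taken from the case
$J=\emptyset$ in \cite[Section 4]{MZ}.

\begin{thm}\label{autu}
Let $A$ be an indecomposable GCM of infinite type, and let $J$ be of finite type.
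Then
$$\Aut(\fu_J)\simeq\Aut(\bar\fp_J)=\Aut(A,J)\ltimes P_J .$$
In particular, $\Aut(\mn^+)=\Aut(A)\ltimes B$. If $(A',J')$ is another such pair,
then $\fu'_{J'}\simeq\fu_J$ if and only if $(A',J')\simeq(A,J)$.
\end{thm}

\begin{proof}
Identify $\bar\fp_J$ with its image in $\Der(\fu_J)$. We first show that
$\bar\fp_J$ is the subalgebra generated by all split toral subalgebras of
$\Der(\fu_J)$.

\smallskip\noindent{\bf Case 1}: $A$ is of indefinite type.

Here $\Der(\fu_J)=\bar\fp_J$ by Theorem \ref{der}. For a real root vector
$x\in\mg_\al\subset\fp_J$ and $h\in\mh$ we have $\exp(\ad x)(h)=h-\al(h)x$. So
$\mh/\mc$ and its $P_J$-conjugates generate $\bar\fp_J$.

\smallskip\noindent{\bf Case 2}: $A$ is of affine type $X_n^{(r)}$.

Let $\cL=[\mg,\mg]/\mc$ be the loop algebra, with loop variable $t$. Put
$\partial_p=t^{p+1}\frac{d}{dt}$ and $\cV=\bigoplus_{p\ge0,\ r|p}F\partial_p$.
Then $\mg/\mc=\cL\oplus F\partial_0$ and
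$[\partial_p,\partial_{p'}]=(p'-p)\partial_{p+p'}$. By a result of Fialowski, in
the form given in \cite[Theorem 3.4(ii) and Section 4]{MZ}, every derivation of
$\mn^+$ is induced by an element of $\mb^+/\mc+\cV$.

The derivation $\partial_p$ has weight $p\delta$, where $\delta$ is the least
positive imaginary root, and $\delta$ has support $I$. So for $p>0$ it maps
$\bar\fp_J\cap\cL$ into $\fu_J$. Thus
$$\fq=(\bar\fp_J\cap\cL)\rtimes\cV$$
is a Lie algebra that contains $\bar\fp_J$ and has $\fu_J$ as an ideal. By Lemma
\ref{reduce}(b), the map $\fq\to\Der(\fu_J)$ is onto. It is also injective.
Indeed, its kernel is graded. If $z=c\,\partial_p+x$ is in the kernel, with
$x\in\cL$, then
$$0=[z,t^ry]-t^r[z,y]=c\,r\,t^{p+r}y\qquad(y\in\fu_J).$$
So $c=0$, and then $x=0$ because $\bar\fp_J$ acts faithfully.

Suppose that an element of $\cV$ has leading term $c\,\partial_p$ with $p>0$ and
$c\neq0$. The powers of its adjoint operator send $\partial_{2p}$ to elements of
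unbounded degree, so that operator is not diagonalizable. Hence a split toral
subalgebra of $\fq$ has its image in $\fq/(\bar\fp_J\cap\cL)=\cV$ inside
$F\partial_0$, that is, it lies in $\bar\fp_J$. Conversely, $P_J$ acts on
$\Der(\fu_J)=\fq$, so the $P_J$-conjugates of $\mh/\mc$ are split toral in $\fq$.
They generate $\bar\fp_J$ as in Case 1.

\smallskip
Now let $\tau:\fu'_{J'}\to\fu_J$ be an isomorphism. The map
$d\mapsto\tau d\tau^{-1}$ is an isomorphism of the derivation algebras, and it
sends $\ad y$ to $\ad\tau(y)$. By what we have just shown, it restricts to an
isomorphism $\bar\fp'_{J'}\to\bar\fp_J$ extending $\tau$. This extension is
unique, because $\fu_J$ has trivial centralizer in $\bar\fp_J$. Lemma \ref{iso}
now gives $(A',J')\simeq(A,J)$, and the converse implication is clear. For
$(A',J')=(A,J)$ we apply Theorem \ref{autp}(iii), noting that $\Aut(A,J)$ and
$P_J$ preserve $\fu_J$.
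\end{proof}

\begin{rem}
The matrix
$$A=\begin{pmatrix}2&-1&-1\\-2&2&-1\\-1&-1&2\end{pmatrix}$$
is not symmetrizable, has determinant $-3$, and has $\Aut(A)=1$. For it we obtain
$\Aut(\mn^+)=\Aut(\mb^+)=B$ and $\Aut(\mg)=\langle\omega\rangle\ltimes G$.
\end{rem}

\section{Locally finite subalgebras of $\mg$}

With $\Aut(\mg)$ known, we can go beyond split toral subalgebras. For
symmetrizable $A$ the following theorem is due to Kac and Peterson
(cf.~\cite{PK},\cite{KP}).

\begin{thm}\label{locfin}
Let $A$ be any indecomposable GCM. A subalgebra $\ma\subset\mg$ is locally finite
if and only if it is $G$-conjugate to a subalgebra of
$\fp_{J_1}\cap w\,\fp^-_{J_2}$ for some $w\in W$ and some $J_1,J_2$ of finite
type.
\end{thm}

We use two known results. First, a subgroup of a Tits system that meets only
finitely many double cosets $BwB$ lies in a conjugate of a standard parabolic
subgroup with finite Weyl group. This is the Bruhat-Tits fixed point theorem
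applied to the Davis realization of the building (cf.~\cite{Da},
\cite[Section 12.3]{AB}). Second, the $F$-points of a connected linear algebraic
group over $F$ are Zariski dense \cite[Corollary 18.3]{Bo}.

\begin{proof}
The roots of $\fp_{J_1}\cap w\fp_{J_2}^-$ lie in
$(\D_+\cap w\D_-)\cup\D_{J_1}\cup w\D_{J_2}$, which is a finite set of real roots.
So this subalgebra is locally finite by (K5).

Conversely, let $\ma$ be locally finite. In finite type we take $J_1=J_2=I$, so
assume that $A$ is of infinite type. Form $M=\mb^++E$ as in \eqref{M}, with $E$
large enough to generate $\mg$. The free Lie algebra on $E$ is a rational
$\GL(E)$-module that maps onto $\mg$. Let $\mathbf H$ be the identity component of
the subgroup of $\GL(E)$ that stabilizes both the kernel of this map and the
preimage of $M$. It is an algebraic group over $F$, and it acts rationally on
$\mg$ by automorphisms that preserve $M$. In characteristic $0$ its Lie algebra is
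the stabilizer in $\mathfrak{gl}(E)$ of the same two subspaces. So this Lie
algebra contains $\ad(\ma)|_E$, acting on $\mg$ as $\ad(\ma)$.

By Theorem \ref{autp}(ii), the group $H=\mathbf H(F)\cap(\Gamma_I^0\ltimes G)$ has
finite index in $\mathbf H(F)$. So it is dense in $\mathbf H$. The elements of
$\Gamma_I^0$ are trivial on $[\mg,\mg]$ and on $\mg/\mc$. They therefore commute
with $G$ and preserve every subspace containing $\mc$. Hence the projection $H_1$
of $H$ to $G$ is a subgroup that preserves $M$. If $g\in H_1\cap BwB$, then
\eqref{length} gives $\ell(w)\le\dim M/\mb^+$. Thus
$H_1\subset g_1P_{J_1}g_1^{-1}$ with $g_1\in G$ and $J_1$ of finite type.

It follows that $H$ preserves $g_1(\fp_{J_1})$. By density so does $\mathbf H$, and
hence so does $\ad(\ma)$. As $\fp_{J_1}$ is its own normalizer,
$\ma\subset g_1(\fp_{J_1})$. The same argument for $\omega(\ma)$ gives
$\ma\subset g_2(\fp_{J_2}^-)$. Write $g_1^{-1}g_2=unu'$ with $u\in U_+$, $n\in N$
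and $u'\in U_-$. Then $(g_1u)^{-1}(\ma)\subset\fp_{J_1}\cap w\fp_{J_2}^-$, where
$w$ is the image of $n$ in $W$.
\end{proof}

\begin{rem}
The equality $L(A)=\mg(A)$ of \cite{CSY} is stated over $\mathbb C$. It holds over
$F$ as well, since both algebras are defined over $\mathbb Q$. Granting it, all our
theorems also apply to $L(A)$ and its subalgebras, such as the algebras
$\tilde\mb^+$ and $\tilde\mn^+$ of \cite{MZ}.
\end{rem}

\begin{rem}
We have not determined $\Der(\fu_J)$ or $\Aut(\fu_J)$ when $J\ne I$ is not of
finite type. The proof of Theorem \ref{der} shows that infinite sums of root
vectors of $\ml_J$ must then be taken into account.
\end{rem}

\end{document}
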